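\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}\newcommand{\V}{\mathbb{V}}
\newcommand{\Xc}{\mathcal{X}}\newcommand{\Sc}{\mathcal{S}}\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ab}{\mathbf{A}}\newcommand{\Hb}{\mathbf{H}}\newcommand{\Vb}{\mathbf{V}}\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Hbun}{\mathbf{H}^{\mathsf{bun}}}\newcommand{\Htor}{\mathbf{H}^{\mathsf{tor}}}
\newcommand{\E}{\mathsf{E}}\newcommand{\Y}{\mathsf{Y}}\newcommand{\pr}{\mathsf{pr}}
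\newcommand{\Ss}{\mathscr{S}}\newcommand{\Cs}{\mathscr{C}}\newcommand{\Ts}{\mathscr{T}}
\newcommand{\Ks}{\mathscr{K}}\newcommand{\Js}{\mathscr{J}}\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Ps}{\mathscr{P}}\newcommand{\Bs}{\mathscr{B}}
\newcommand{\hT}{\widehat{\mathscr{T}}}\newcommand{\hK}{\widehat{\mathscr{K}}}\newcommand{\hJ}{\widehat{\mathscr{J}}}
\newcommand{\Sym}{\mathfrak{S}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\mathsf{Hom}}\newcommand{\Ext}{\mathsf{Ext}}\newcommand{\Aut}{\mathsf{Aut}}

\title[The Hall algebra of the infinite root stack]{A presentation of the Hall algebra of the infinite root stack of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present by generators and relations the entire Hall algebra of coherent sheaves on a root stack, finite or infinite, over any smooth projective curve over a finite field. This extends to all ranks Sala and Schiffmann's quadratic presentation of the positive half of the circle quantum group. The generators are the indecomposable torsion sheaves and the cuspidal functions. The relations are quadratic, except for one cubic family. We determine the minimal cubic relations in terms of the zeros of Rankin--Selberg $L$-functions. For the infinite root stack at one rational point, they are needed exactly when the genus is positive. The main step holds for $\GL_r$ over a function field at any level: all linear relations between pseudo-Eisenstein series come from products of at most three cuspidal functions.
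\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes by generators and relations the Hall algebra of the infinite root stack $X_\infty$ over a curve. Sala and Schiffmann \cite{SS} did so for the subalgebra generated by the torsion sheaves attached to strict intervals of the rational circle. That subalgebra is $\Ub^+_\upsilon(\mathfrak{sl}(S^1_\Q))$, and its defining relations are quadratic. We treat the whole Hall algebra, with no hypothesis on the curve.

We first write down the presentation. The results, and their relation to earlier work, are given in the second part of the introduction.

\subsection{Definition of $\Ab(\Xc)$}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb{F}_q$. For each closed point $p$ choose $n_p\in\Z_{>0}\cup\{\infty\}$, equal to $1$ for almost all $p$, and let $\Xc$ be the corresponding root stack. We write $\Xc=X_n$, with $n\leq\infty$, if $n_p=n$ at one rational point and $n_p=1$ elsewhere. Let $\Hb$ be the Hall algebra of $\Xc$, and let $\Hbun$ and $\Htor$ be the subalgebras of functions on vector bundles and on torsion sheaves.

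An \emph{arc} at $p$ is an interval $J=[a,b[$ with $a<b$ in $\frac1{n_p}\Z$, taken up to translation by $\Z$. Here $\frac1\infty\Z=\Q$. An arc may wind around the circle any number of times. The sheaves $\Sc_J=\Oc(-ap)/\Oc(-bp)$ are the indecomposable torsion sheaves, and we write $J$ for $\Sc_J$ inside Euler forms. We attach a symbol $\E_J$ to each arc and set $\E_\emptyset=1$.

For arcs $I=[a,b[$ and $J=[c,d[$ at $p$, let $k_1<\dots<k_e$ be the integers $k$ such that $a+k<c\leq b+k<d$. Define $\Y_{I,\emptyset}=\E_I$ and
\begin{equation}\label{eq:Y}
\Y_{I,J}=q_p^{e}\,\upsilon^{\langle I,J\rangle}\,\E_I\E_J-(q_p-1)\sum_{j=1}^e q_p^{e-j}\,\Y_{[a+k_j,\,d[\,,\ [c,\,b+k_j[}\ .
\end{equation}
The recursion stops because the second arc gets shorter.

Functions on vector bundles of rank $r$ are automorphic functions on $\GL_r$. Let $\Vb\subset\Hbun$ be the space of cuspidal ones, of all ranks $r\geq1$. It is stable under the \emph{Hecke operators}: $\E_J\bullet f$ is the restriction to vector bundles of $|\Aut\,\Sc_J|\,1_{\Sc_J}\cdot f$. The space $\Vb^{\otimes m}$ consists of the regular sections of a family of vector spaces over $\Sigma^m$, where $\Sigma$ is the curve of cuspidal representations. The standard intertwining operator gives an involution $s_i$ of the rational sections, which exchanges the factors $i$ and $i+1$. See Sections~\ref{sec:prelim} and \ref{sec:bun}.

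\begin{definition}\label{def:A}
$\Ab(\Xc)$ is the algebra generated by the vector space $\Vb$ and the symbols $\E_J$, with the following relations.
\begin{itemize}
\item \emph{Arc relations}: $\Y_{I,J}=\Y_{J,I}$ for arcs at the same point, and $[\E_I,\E_J]=0$ for arcs at different points.
\item \emph{Hecke relations}: for $f\in\Vb$ of class $\alpha$,
\begin{equation}\label{eq:hecke}
\E_{[a,b[}\,f=\sum_{a\leq c\leq b}\upsilon^{\langle[a,c[\,,\,[c,b[\rangle+([c,b[\,,\,\alpha)}\,\big(\E_{[a,c[}\bullet f\big)\,\E_{[c,b[}\ .
\end{equation}
Only finitely many terms are nonzero.
\item \emph{Exchange relations}: $\phi=0$ for all $\phi\in\Vb^{\otimes2}$ with $(1+s_1)\phi=0$.
\item \emph{Cubic relations}: $\phi=0$ for all $\phi\in\Vb^{\otimes3}$ with $(1+s_1s_2+s_2s_1)\phi=0$.
\end{itemize}
\end{definition}

On $X_\infty$, the join and nest relations of \cite{SS} are special cases of the arc relations, with $\E_J=(q-1)\upsilon^{-1/2}E_J$ for a strict interval $J$.

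\subsection{$\Ab(\Xc)$ and Hall algebras}

The main result is the following.

\begin{theorem}\label{thm:main}
For every curve $X$ and every root stack $\Xc$ as above, the assignment $f\mapsto f$, $\E_J\mapsto|\Aut\,\Sc_J|\,1_{\Sc_J}$ defines an isomorphism $\Ab(\Xc)\simeq\Hb$.
\end{theorem}

The bound three on the degree of the relations is sharp.

\begin{theorem}\label{thm:sharp}
If $g\geq1$, the cubic relations do not follow from the other relations of Definition~\ref{def:A}. If $g=0$ and $\Xc=X_n$, they do.
\end{theorem}

More precisely, Proposition~\ref{prop:cubic} computes the cubic relations modulo the quadratic ones. They are supported at the zeros of Rankin--Selberg $L$-functions, with the multiplicities of these zeros.

\subsubsection*{Eisenstein series}

We deduce Theorem~\ref{thm:main} from a statement that allows arbitrary ramification. Let $F$ be the function field of $X$ and $\A$ its ring of ad\`eles. Put $\Ss=\bigoplus_{r\geq0}C_c^\infty(\GL_r(F)\backslash\GL_r(\A))$, let $\Cs\subset\Ss$ be the cuspidal part in ranks $r\geq1$, and let $\times$ denote parabolic induction.

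\begin{theorem}\label{thm:eis}
The pseudo-Eisenstein map $\theta\colon\bigoplus_{m\geq0}\Cs^{\times m}\to\Ss$ is surjective. Its kernel is the two-sided ideal generated by $\ker(1+s_1)\subset\Cs^{\times2}$ and $\ker(1+s_1s_2+s_2s_1)\subset\Cs^{\times3}$.
\end{theorem}

\subsubsection*{The spherical Hall algebra}

Let $\Xc=X_n$. For $y\in\frac1n\Z$, let $u_y$ be the characteristic function of the line bundles of degree $y$. These functions span a space $\V$ and generate the spherical algebra $\Ub^>_n$. The variable $x_i$ acts on $\V^{\otimes m}$ by $u_y\mapsto u_{y+1}$ in the $i$-th factor. Let $P$ be the numerator of the zeta function of $X$, and put $P_{ij}=P(x_i/x_j)$. On $\V^{\otimes m}$, the operator $s_i$ is the explicit braiding $\varpi_i$ recalled in \eqref{eq:varpi}.

\begin{theorem}\label{thm:sph}
For every curve and every $n\leq\infty$, the algebra $\Ub^>_n$ is the quotient of the tensor algebra of $\V$ by the ideal generated by
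\begin{equation}\label{eq:sph2}
(x_1^ix_2^j+x_1^jx_2^i)\,(x_2/x_1)^g\,P_{12}\,\big(u_{y'}\otimes u_y-\upsilon^{1+\lfloor y'-y\rfloor}\,u_y\otimes u_{y'}\big),
\end{equation}
for $i,j\in\Z$ and $0<y'-y\leq1$, and by
\begin{equation}\label{eq:sph3}
\phi-\varpi_2\varpi_1\big((1-f)\phi\big)-\varpi_1\varpi_2(f\phi),\qquad f=P\big(x_3/(qx_2)\big)/P_{31},
\end{equation}
for $\phi\in P_{12}P_{13}(x_1-qx_3)(x_2-qx_3)\,\V^{\otimes3}$.
\end{theorem}

The symmetric tensor representations of genus $g$ in \cite{SS} are the graded pieces of $\Ub_\infty^>$. Theorem~\ref{thm:sph} identifies them as explicit quotients of the tensor representations.

\subsubsection*{Earlier work}

For $\Xc=X$, Kapranov \cite{K} interpreted the functional equation of Eisenstein series as quadratic relations, and asked for the remaining ones. Kapranov, Schiffmann and Vasserot \cite{KSV} described $\Hbun$ as a shuffle algebra. For elliptic curves, the question was settled by Schiffmann \cite{S2} and Fratila \cite{Fr}.

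The closest result to ours is due to Negu\c{t}, Sala and Schiffmann \cite{NSS}, building on \cite{N}. For $\Xc=X$, they present by quadratic and cubic relations the spherical Hall algebra and the larger subalgebra generated by absolutely cuspidal eigenforms. The three-term form of the cubic relations, the wheels, and the use of the Riemann hypothesis to exclude longer relations all come from these papers. Theorem~\ref{thm:eis} includes all cusp forms and all levels. The intertwining operators are then matrices with additional poles, and we control them through the theory of Speh representations.

For root stacks of arbitrary genus, Lin \cite{Lin} and Sala and Schiffmann \cite{SS} embedded the spherical algebra in a shuffle algebra, without determining its relations. In genus zero it is related to quantum loop algebras \cite{S1,DJX}, and \eqref{eq:sph2} reduces to the $q$-wedge relations of \cite{KMS}. Saffat \cite{Saf} conjectured a presentation of the Eisenstein series on $\mathbb{P}^1$ with Iwahori level at three points, and proved it for $\mathrm{PGL}_2$ and $\mathrm{SL}_3$.

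Our proof straightens words in lexicographic order, an idea taken from quantum shuffle algebras \cite{Lec,N}. Here the letters are cuspidal representations. The resulting normal form is built from the segments of M\oe glin and Waldspurger \cite{MW1}, and resembles Franke's filtration \cite{Fra}.

\subsection*{Contents of the paper}

Section~\ref{sec:prelim} collects the facts we need about Eisenstein series. Section~\ref{sec:relations} proves Theorem~\ref{thm:eis} and computes the minimal cubic relations. Section~\ref{sec:hall} passes to Hall algebras and proves the other three theorems. The appendix proves a lemma on Speh representations.

\subsection*{Notations and conventions}

Coefficients are complex, $\upsilon=\sqrt q$ and $q_p=q^{\deg p}$. The Euler form is $\langle\,,\rangle$ and its symmetrization is $(\,,)$. The Hall product is
\[
(f\cdot f')(\mathcal R)=\sum_{\mathcal N\subseteq\mathcal R}\upsilon^{\langle\mathcal R/\mathcal N,\,\mathcal N\rangle}f(\mathcal R/\mathcal N)\,f'(\mathcal N).
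\]
We identify sheaves on root stacks with parabolic sheaves. If some $n_p$ is infinite, $\Hb$ is the union of the Hall algebras of the finite root stacks \cite[\S6.1]{SS}. We omit the Cartan elements $\mathbf k_\alpha$, which can be adjoined with their usual relations. We do not discuss the Drinfeld double.

\section{Preliminaries on Eisenstein series}\label{sec:prelim}

\subsection{Pseudo-Eisenstein series}

Put $G_r=\GL_r(\A)$. For smooth representations $\Pi$ of $G_r$ and $\Pi'$ of $G_{r'}$, let $\Pi\times\Pi'$ be the normalized induction from the upper triangular parabolic $\mathsf P$. This functor is exact in each variable. The product $\Ss\times\Ss\to\Ss$ sends $\phi$ to the function
\[
h\longmapsto\sum_{\gamma\in\mathsf P(F)\backslash\GL_{r+r'}(F)}\phi(\gamma h)(1).
\]
It is associative, and $\theta$ is the iterated product on $\Ts_m=\Cs^{\times m}$.

Let $\Sigma$ be the set of irreducible cuspidal automorphic representations of all the $G_r$, $r\geq1$, unitary or not. By multiplicity one, each is a well-defined space of functions. Write $x+t=x\otimes|\det|^t$. These twists make $\Sigma$ a disjoint union of copies of $\C^\times$, with local coordinate $t$. Let $\re x$ be the real number such that $x-\re x$ is unitary.

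A \emph{word} is a point $w=(x_1,\dots,x_m)$ of $\Sigma^m$, and $\Pi_w=x_1\times\dots\times x_m$. The Mellin transform identifies $\Ts_m$ with the regular sections of the family $w\mapsto\Pi_w$ that are supported on finitely many components and fixed by an open subgroup \cite[II.1]{MW2}.

The intertwining operator $M(x,y)\colon x\times y\to y\times x$ is rational in $(x,y)$. Define $s_i$ on rational sections by
\[
(s_i\phi)(\dots,x_{i+1},x_i,\dots)=M(x_i,x_{i+1})\,\phi(\dots,x_i,x_{i+1},\dots).
\]
By the functional equations, the $s_i$ define an action of $\Sym_m$ \cite[IV.1]{MW2}. Put
\[
\Ks_m=\Big\{\phi\in\Ts_m\ \Big|\ \sum_{\sigma\in\Sym_m}\sigma\phi=0\Big\}.
\]

\begin{lemma}\label{lem:kernel}
The map $\theta$ is surjective, and its kernel is $\bigoplus_m\Ks_m$.
\end{lemma}

\begin{proof}
Suppose that surjectivity first fails in rank $r$, for the invariants of a compact open subgroup $K$. Then some nonzero function $f$ on $\GL_r(F)\backslash G_r/K$ is orthogonal to $\Cs$ and to all products from smaller ranks. The second condition says that $f$ is cuspidal. By Harder's theorem \cite[I.2.9]{MW2}, its restriction to each degree has compact support, so it lies in $\Cs$. The first condition then gives $f=0$, a contradiction.

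Let $\phi\in\Ts_m$ and $\psi\in\Ts_{m'}$. Langlands' scalar product formula \cite[II.2.1]{MW2} says that $\langle\theta\phi,\theta\psi\rangle=0$ if $m\neq m'$. If $m=m'$, it says that $\langle\theta\phi,\theta\psi\rangle$ is the integral of the pairing of $\sum_\sigma\sigma\phi$ with $\psi$ over a compact torus $\re x_1\ll\dots\ll\re x_m$. This vanishes for all $\psi$ exactly when $\sum_\sigma\sigma\phi=0$.
\end{proof}

\subsection{Intertwining operators}

Write $M=\lambda N$, where $N=\bigotimes_pN_p$ is the normalized operator and
\[
\lambda(x,y)=\frac{L(0,x\times\check y)}{\varepsilon(0,x\times\check y)\,L(1,x\times\check y)}\ .
\]
The $L$-functions include all places. We have $\lambda(x,y)\lambda(y,x)=1$, and the operators $N$ satisfy the relations of the symmetric group. We use the following results.
\begin{enumerate}
\item[(F1)] The local components of a unitary $x\in\Sigma$ are tempered. For unitary $x,y$, all zeros of $L(t,x\times\check y)$ have $\re t=\frac12$ \cite[Th\'eor\`eme~VI.10]{Laf}.
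\item[(F2)] The poles of $L(t,x\times\check y)$ are simple, and occur exactly when $x+t=y$ or $x+t=y+1$. Moreover $L(t,x\times\check y)=\varepsilon(t,x\times\check y)\,L(1-t,y\times\check x)$ \cite[Appendice~B]{Laf}.
\item[(F3)] For tempered local representations $\tau,\tau'$, the operator $N_p(\tau|\det|^t,\tau')$ is holomorphic for $\re t>-1$ \cite[I.10]{MW1}.
\end{enumerate}

A \emph{wheel of order} $k\geq1$ is a word $(a,a-1,b)$ such that $L(t,a\times\check b)$ has a zero of order $k$ at $t=0$. By (F1), a wheel satisfies $\re b=\re a-\frac12$.

\begin{lemma}\label{lem:M}
Let $x,y\in\Sigma$ with $\re x\geq\re y$.
\begin{enumerate}
\item[(i)] $N(x,y)$ is regular. It is invertible if $\re x-\re y<1$.
\item[(ii)] At $t=0$, the function $\lambda(x+t,y)$ has a simple pole if $y=x-1$, and is regular otherwise. It can vanish only if $\re x-\re y=\frac12$.
\item[(iii)] If $\re a-\re b=\frac12$, then $\lambda(a+t,b)$, $\lambda(b+t,a-1)$ and $L(t,a\times\check b)$ have the same order at $t=0$.
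\item[(iv)] $M(x,x)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (F1), (F3) and $N(y,x)N(x,y)=1$. Parts (ii) and (iii) follow from (F1) and (F2). Note that for $x=y$ the poles of the two $L$-functions cancel.

Part (iv) is due to Keys and Shahidi \cite[Proposition~6.3]{KS}; we recall an argument valid over $F$. The operator $M(x,x)$ is a scalar, since $x\times x$ is irreducible. Let $W_t$ be the Whittaker coefficient of the Eisenstein series on $(x+t)\times(x-t)$. It equals $L^S(1+2t,x\times\check x)^{-1}$ times a finite product of Jacquet integrals, which are entire and nonzero as functionals \cite{Sh}. Hence $W_t=tW+O(t^2)$ with $W\neq0$. The functional equation $W_{-t}\circ M(x+t,x-t)=W_t$ gives $W\circ M(x,x)=-W$.
\end{proof}

\subsection{Strings}

A \emph{string} is a word $\Delta=(a,a-1,\dots,a-\ell+1)$. Its \emph{range} is the real interval $[\re a-\ell+1,\re a]$. Let $Q_\Delta$ be the image of the normalized operator on $\Pi_\Delta$ that reverses the word. Let $N_j$ be the normalized operator that exchanges the letters in positions $j$ and $j+1$. The next lemma is proved in Appendix~\ref{app}.

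\begin{lemma}\label{lem:speh}
\leavevmode
\begin{enumerate}
\item[(i)] The kernel of $\Pi_\Delta\to Q_\Delta$ is $\sum_{j=1}^{\ell-1}\ker N_j$.
\item[(ii)] Let $\Delta,\Delta'$ be strings such that the range of $\Delta$ contains that of $\Delta'$. Let $w^+$ be a shuffle of $\Delta$ and $\Delta'$ with weakly decreasing real parts. Then the normalized operator $\Pi_{w^+}\to\Pi_{\Delta\Delta'}$ is regular, and its composite with the projection to $Q_\Delta\times Q_{\Delta'}$ is surjective.
\end{enumerate}
\end{lemma}

\section{Relations between Eisenstein series}\label{sec:relations}

\subsection{Completions and words}

Let $\Js_m\subset\Ts_m$ be the degree $m$ part of the ideal in Theorem~\ref{thm:eis}, and let $\Js_m^{(2)}$ be the part generated by $\ker(1+s_1)$. Since $\times$ is exact,
\[
\Js_m^{(2)}=\sum_i\ker(1+s_i),\qquad\Js_m=\Js_m^{(2)}+\sum_i\ker(1+s_is_{i+1}+s_{i+1}s_i).
\]
Each of these operators is the sum over a subgroup of $\Sym_m$. Hence $\Js_m\subseteq\Ks_m$, and we must prove equality.

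Fix a rank $r$ and an open subgroup $K$ of the standard maximal compact subgroup of $G_r$. In this section we replace each representation of $G_r$ by its $K$-invariants; this is an exact operation. Over each $\Sym_m$-orbit of components, $\Ts_m$ is now a finitely generated module over the symmetric regular functions, and the $s_i$ are linear over this ring. Completion is flat, so it commutes with the kernels above. It therefore suffices to prove $\hJ=\hK$ after completing at an arbitrary point of $\Sigma^m/\Sym_m$. The completion of $\Ts_m$ is
\[
\hT=\bigoplus_w\hT_w,\qquad\hT_w=\Pi_w[[t_1,\dots,t_m]],
\]
where $w$ runs over the distinct rearrangements of one word. Here the family $\Pi_{w+t}$ is trivialized by restricting functions to the maximal compact subgroup. We call the elements of $\hT$ \emph{regular}.

On $\hT_w$ we have $s_i=N_i\lambda_i$. The factor $\lambda_i$ is a Laurent series in $t_i-t_{i+1}$. The operator $N_i$ is a matrix of such series, followed by the exchange of $t_i$ and $t_{i+1}$. Thus each variable travels with its letter. Write $\equiv$ for congruence modulo $\hJ$. For any fraction $f$ of power series,
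\begin{align}
\phi&\equiv s_i\phi&&\text{if both terms are regular},\label{eq:Q}\\
\phi&\equiv s_{i+1}s_i\big((1-f)\phi\big)+s_is_{i+1}(f\phi)&&\text{if all three terms are regular}.\label{eq:C}
\end{align}
Indeed, the differences are killed by $1+s_i$ and by $1+s_is_{i+1}+s_{i+1}s_i$ respectively.

Choose a total order on $\Sigma$ such that $\re x<\re y$ implies $x<y$. Order words lexicographically, and put
\[
\Ns_w=\hJ+\sum_{w'<w}\hT_{w'}\ .
\]
Cut $w$ into maximal strings, $w=\Delta_1\cdots\Delta_n$. Let $a_i$ be the first letter of $\Delta_i$ and $\ell_i$ its length. Call $w$ \emph{standard} if for each $i$ either $a_i<a_{i+1}$, or $a_i=a_{i+1}$ and $\ell_i\geq\ell_{i+1}$. Define a surjection
\[
\pr_w\colon\hT_w\longrightarrow\Ps_w=(Q_{\Delta_1}\times\dots\times Q_{\Delta_n})[[z_1,\dots,z_n]]
\]
by setting all the variables of $\Delta_i$ equal to $z_i$ and projecting the coefficients.

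We will also need $\pr_w$ as a residue. Let $\mathfrak p$ be the kernel of $\C[[t]]\to\C[[z]]$. Then $\pr_w$ extends to a map from the localization $(\hT_w)_{\mathfrak p}$ onto $\Ps_w\otimes\Frac\C[[z]]$. Let $\omega\in\Sym_m$ reverse each string, and let $D_w$ be the product of the $t_j-t_{j+1}$ over consecutive positions in the same string. By Lemma~\ref{lem:M}(ii), there is a constant $c_w\neq0$ such that
\begin{equation}\label{eq:res}
D_w\,\omega\phi\bmod\mathfrak p=c_w\,\pr_w(\phi).
\end{equation}
Let $\tau\in\Sym_m$ permute equal strings of $w$ as blocks. It commutes with $\omega$ and fixes $D_w$. It is regular at $\mathfrak p$, because it only exchanges letters from different strings. By \eqref{eq:res}, it induces a semilinear operator on $\Ps_w\otimes\Frac\C[[z]]$, again denoted $\tau$, with $\pr_w\tau=\tau\,\pr_w$.

\subsection{Straightening}

\begin{lemma}\label{lem:one}
$\ker\pr_w\subseteq\Ns_w$.
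\end{lemma}

\begin{proof}
By Lemma~\ref{lem:speh}(i) and the exactness of $\times$, the kernel is the sum of the subspaces
\[
(t_j-t_{j+1})\hT_w+\big(\ker N_j|_{t=0}\big)[[t]],
\]
where $j$ and $j+1$ are positions in the same string. The operator $s_j$ is regular on this subspace, since $\lambda_j$ has a simple pole. As $s_jw<w$, the claim follows from \eqref{eq:Q}.
\end{proof}

\begin{lemma}\label{lem:two}
If $a_{i+1}<a_i$ for some $i$, then $\hT_w\subseteq\Ns_w$.
\end{lemma}

\begin{proof}
Put $b=a_{i+1}$. Let $a$ be the last letter of $\Delta_i$ that is larger than $b$, and let $\Gamma=(a,a-1,\dots)$ be the part of $\Delta_i$ beginning at $a$. We only move the letters of the subword $\Gamma b$. We therefore display only these letters, and number positions starting from $a$. Every rearrangement that does not begin with $a$ is smaller than $w$.

If $\Gamma=(a)$, then $b\neq a-1$ because $\Delta_i$ is maximal. So $s_1$ is regular and \eqref{eq:Q} gives the claim. Otherwise $a-1\leq b<a$, and we consider the words
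\[
w^+=(a,b,a-1,a-2,\dots),\qquad w^\circ=(a,a-1,b,a-2,\dots).
\]
Let $N^+\colon\hT_{w^+}\to\hT_w$ and $N^\circ\colon\hT_{w^\circ}\to\hT_w$ be the normalized operators that move $b$ to the end of the subword. They are regular, and $N^+$ factors through $N^\circ$. The projection $\Pi_w\to Q_{\Delta_1}\times\dots\times Q_{\Delta_n}$ factors through the projection $\Pi_\Gamma\to Q_\Gamma$. So Lemma~\ref{lem:speh}(ii), applied to $\Gamma$ and $(b)$, shows that $\pr_wN^+$ is surjective at $t=0$. By Nakayama's lemma, $\pr_wN^+$ and $\pr_wN^\circ$ are surjective.

Whenever $N_j$ and $\lambda_j^{-1}$ are regular, \eqref{eq:Q} gives $N_j\phi=s_j(\lambda_j^{-1}\phi)\equiv\lambda_j^{-1}\phi$. By Lemma~\ref{lem:M}, this applies when $b$ passes $a-2,a-3,\dots$. It also applies when $b$ passes $a-1$, unless $(a,a-1,b)$ is a wheel. Together with Lemma~\ref{lem:one}, this gives
\[
\hT_w\subseteq\Ns_w+\hT_{w^\circ},\qquad\text{and}\qquad\hT_w\subseteq\Ns_w+\hT_{w^+}\ \text{ if $(a,a-1,b)$ is not a wheel.}
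\]
There are three cases.

\emph{Case 1: $b\neq a-1$ and $(a,a-1,b)$ is not a wheel.} Then $s_1$ is regular on $\hT_{w^+}$, so $\hT_{w^+}\subseteq\Ns_w$.

\emph{Case 2: $b=a-1$.} Applying $s_1$ shows that $(t_1-t_2)\hT_{w^\circ}\subseteq\Ns_w$. The operator $s_2$ is a regular involution of $\hT_{w^\circ}$, so \eqref{eq:Q} gives $(t_1-t_3)\hT_{w^\circ}\subseteq\Ns_w$. Hence $(t_2-t_3)\hT_{w^\circ}\subseteq\Ns_w$. For $\phi\in\hT_{w^\circ}$ we have $2\phi\equiv\phi+s_2\phi$, and this is divisible by $t_2-t_3$ by Lemma~\ref{lem:M}(iv). So $\hT_{w^\circ}\subseteq\Ns_w$.

\emph{Case 3: $(a,a-1,b)$ is a wheel of order $k$.} By Lemma~\ref{lem:M}, the operators $s_2s_1$ and $s_1s_2$ on $\hT_{w^\circ}$ are regular operators composed, respectively, with multiplication by
\[
\frac{(t_1-t_3)^k}{t_1-t_2}\qquad\text{and}\qquad\frac{(t_1-t_3)^k}{(t_2-t_3)^k}\ .
\]
Take $f=(t_2-t_3)^k/(t_1-t_3)^k$. The numerator of $1-f$ is divisible by $t_1-t_2$, so all terms of \eqref{eq:C} are regular for every $\phi\in\hT_{w^\circ}$. The two terms on the right belong to words beginning with $a-1$ and with $b$. So $\hT_{w^\circ}\subseteq\Ns_w$.
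\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $a_i=a_{i+1}$ and $\ell_i\leq\ell_{i+1}$.
\begin{enumerate}
\item[(i)] If $\ell_i<\ell_{i+1}$, then $\pr_w(\hJ\cap\hT_w)=\Ps_w$.
\item[(ii)] If $\ell_i=\ell_{i+1}$ and $\tau$ exchanges $\Delta_i$ and $\Delta_{i+1}$, then $\tau$ preserves $\Ps_w$, and $(1-\tau)\Ps_w\subseteq\pr_w(\hJ\cap\hT_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=a_i$ and $\ell=\ell_i$. Denote the variables of $\Delta_i$ by $t_1,\dots,t_\ell$ and those of $\Delta_{i+1}$ by $t_1',t_2',\dots$. Form $w^+$ from $w$ by interleaving $\Delta_i$ with the first $\ell$ letters of $\Delta_{i+1}$:
\[
(a,a,a-1,a-1,\dots),\qquad\text{with variables }(t_1,t_1',t_2,t_2',\dots,t_\ell,t_\ell').
\]
Let $\sigma$ be the permutation that undoes the interleaving, and let $\varsigma_j$ exchange the $j$-th pair of equal letters. The $\varsigma_j$ are commuting regular involutions of $\hT_{w^+}$. Put
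\[
\Psi=\{\psi\in\hT_{w^+}\mid\varsigma_j\psi=-\psi\text{ for all }j\},\qquad R=\prod_{j=1}^{\ell-1}(t'_j-t_{j+1}).
\]
By Lemma~\ref{lem:M}(iv), the projector $\prod_j(1-\varsigma_j)/2$ does not change values at $t=0$. So every element of $\Pi_{w^+}$ is the value of some $\psi\in\Psi$.

Let $\psi\in\Psi$. For any polynomial $f$, \eqref{eq:Q} gives $f\psi\equiv-(\varsigma_jf)\psi$. Hence $R\psi\equiv R^{\mathrm{alt}}\psi$, where $R^{\mathrm{alt}}$ is the antisymmetrization of $R$ in all $\ell$ pairs $(t_j,t_j')$. This polynomial is divisible by $\prod_{j=1}^\ell(t_j-t_j')$ and has degree at most $\ell-1$, so it is zero. Thus $R\psi\equiv0$.

Each step of $\sigma$ moves a letter $x$ to the right past a letter $x-d$, with $d\geq1$. The factor $\lambda$ is a unit for $d\geq2$, and $R$ cancels exactly the simple poles that occur for $d=1$. So all intermediate steps in $\sigma(R\psi)$ are regular, and $\sigma(R\psi)\in\hJ\cap\hT_w$. Moreover, $\sigma(R\psi)$ is the normalized operator of $\sigma$ applied to a unit multiple of $\psi$. Put $\Bs=\pr_w\sigma(R\Psi)$. By Lemma~\ref{lem:speh}(ii) and Nakayama's lemma,
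\begin{equation}\label{eq:gen}
\Bs\subseteq\pr_w(\hJ\cap\hT_w),\qquad\C[[z]]\cdot\Bs=\Ps_w\ .
\end{equation}
The space $\Psi$ is a module over the power series invariant under all the $\varsigma_j$.

In case (i), the invariant elements $t_1+t'_1$ and $t'_{\ell+1}$ map to $z_i+z_{i+1}$ and $z_{i+1}$. So $\Bs$ is a $\C[[z]]$-module, and $\Bs=\Ps_w$.

In case (ii), $\Bs$ is a module over the series symmetric in $z_i,z_{i+1}$. So \eqref{eq:gen} gives $\Ps_w=\Bs+(z_i-z_{i+1})\Bs$. In $\Sym_m$ we have $\tau\sigma=\sigma\varsigma_1\cdots\varsigma_\ell$. Therefore
\[
\tau\sigma(R\psi)=(-1)^\ell\sigma(R'\psi),\qquad R'=\prod_{j=1}^{\ell-1}(t_j-t'_{j+1}).
\]
Modulo $\mathfrak p$ we have $R'/R=(-1)^{\ell-1}$. Hence $\tau=-1$ on $\Bs$, and $\tau=1$ on $(z_i-z_{i+1})\Bs$. It follows that $\tau\Ps_w=\Ps_w$ and $(1-\tau)\Ps_w=\Bs$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eis}}

Let $\phi\in\hK$ be nonzero, and let $w$ be the largest word with $\phi_w\neq0$. We show that $\phi_w\in\Ns_w$. Then $\phi$ is congruent to an element of $\hK$ supported on smaller words, and induction gives $\phi\in\hJ$. Together with Lemma~\ref{lem:kernel}, this proves the theorem.

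If $w$ is not standard, the claim follows from Lemmas~\ref{lem:one}, \ref{lem:two} and \ref{lem:three}(i). Assume that $w$ is standard, and let $H\subseteq\Sym_m$ be the group that permutes its equal strings. It is generated by exchanges of adjacent equal strings.

Every shuffle $w'$ of $\Delta_1,\dots,\Delta_n$ satisfies $w'\geq w$, and equality holds only for the shuffles given by $H$. To see this, suppose that $w'\leq w$. The first letter of $w'$ must be $a_1$. All the other strings begin with letters $\geq a_1$, so $w'$ must continue along the same string for $\ell_1$ letters. That string equals $\Delta_1$, since $\ell_1$ is the greatest length of a string beginning with $a_1$. Now remove it and use induction.

Take the component of the identity $\sum_\sigma\sigma\phi=0$ at the word $\omega w$, multiply it by $D_w$, and reduce modulo $\mathfrak p$. Each term $\sigma\phi$ is obtained by exchanging pairs of letters, each pair at most once. Exchanges of letters that end in different blocks of $\omega w$ are regular at $\mathfrak p$. An exchange of letters that end in the same block has the form $M(x,x-d)$ with $d\geq1$. It is regular for $d\geq2$, and has at most a simple pole for $d=1$.

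So every term is regular at $\mathfrak p$ after multiplication by $D_w$. It vanishes modulo $\mathfrak p$ unless $\sigma$ reverses every pair that is consecutive in a block. In that case $\sigma^{-1}\omega w$ is a shuffle of the $\Delta_i$. Since $\phi_{w'}=0$ for $w'>w$, only the terms $\sigma=\omega\tau$ with $\tau\in H$ remain. By \eqref{eq:res},
\[
\sum_{\tau\in H}\tau\,\pr_w(\phi_w)=0.
\]
By Lemma~\ref{lem:three}(ii), $H$ acts on $\Ps_w$. In characteristic zero, the kernel of $\sum_{\tau\in H}\tau$ is the sum of the subspaces $(1-\tau)\Ps_w$, with $\tau$ running over a set of generators. The same lemma therefore gives $\pr_w(\phi_w)\in\pr_w(\hJ\cap\hT_w)$. By Lemma~\ref{lem:one}, $\phi_w\in\Ns_w$.\qed

\subsection{Minimal cubic relations}

\begin{proposition}\label{prop:cubic}
Let $m=3$. The quotient $\hK/\hJ^{(2)}$ is zero unless the orbit of words contains a wheel $w=(a,a-1,b)$. For a wheel of order $k$, the map $\phi\mapsto\pr_w(\phi_w)$ induces an isomorphism
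\[
\hK/\hJ^{(2)}\simeq(Q_{(a,a-1)}\times b)[[z_1,z_2]]\big/(z_1-z_2)^k.
\]
\end{proposition}

\begin{proof}
The proof above uses \eqref{eq:C} only in Case~3 of Lemma~\ref{lem:two}. This gives the first assertion.

The three letters of a wheel are distinct. Using the action of $\Sym_3$, regard the six modules $\hT_{w'}$ as lattices in $\hT_w\otimes\Frac\C[[t]]$, placed at the vertices of a hexagon. Then $\hK$ is the kernel of the summation map. The submodule $\hJ^{(2)}$ is spanned by the moves of an element from one lattice to an adjacent lattice that also contains it.

Put $u=t_1-t_2$, $A=(t_1-t_3)^k$ and $C=(t_2-t_3)^k$. Apply the Smith normal form to $s_1$ over $\C[[u]]$. We get a basis of $\hT_w$ in which the lattice of $(a-1,a,b)$ is diagonal, with entries $u^d$, $d\leq1$. The basis vectors with $d=1$ map to a basis of $\Ps_w$, and the others map to zero. By Lemma~\ref{lem:M}(i) and (iii), all six lattices are diagonal in this basis. On one basis line, after multiplication by $A$, they have the following generators:
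\[
\begin{array}{cccccc}
(a,a-1,b)&(a,b,a-1)&(b,a,a-1)&(b,a-1,a)&(a-1,b,a)&(a-1,a,b)\\
A&AC&C&u^dC&u^d&u^dA
\end{array}
\]
If $d\leq0$, everything can be moved into the fifth lattice, so the line contributes zero.

If $d=1$, every element of $\hK$ on this line is equivalent to a syzygy $f_1A+f_2C+f_3u=0$. The moves change the coefficient $f_1$ exactly by the ideal $(C,u)$. If $f_1=0$, then $u$ divides $f_2$, and the syzygy is trivial through the fourth lattice. The value $f_1=1$ occurs because $u$ divides $A-C$. So the line contributes $\C[[t]]/(C,u)$.
\end{proof}

\section{Hall algebra of a root stack over a curve}\label{sec:hall}

\subsection{Vector bundles}\label{sec:bun}

Let $\Bc_r$ be the set of vector bundles on $\Xc$ whose generic fibre is the space $F^r$ of row vectors. Such a bundle $L$ is given by a chain of lattices at each closed point. The group $G_r$ acts by $h\cdot L=Lh^{-1}$, with compact open stabilizers, and $\GL_r(F)\backslash\Bc_r$ is the set of isomorphism classes of bundles of rank $r$.

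For a smooth representation $\Pi$ of $G_r$, let $\Phi(\Pi)$ be the space of equivariant maps $\Bc_r\to\Pi$ supported on finitely many orbits. It is the direct sum, over the orbits, of the invariants of $\Pi$ under a stabilizer. So $\Phi$ is exact.

\begin{lemma}\label{lem:Phi}
There are natural isomorphisms $\Phi(\Pi)\otimes\Phi(\Pi')\simeq\Phi(\Pi\times\Pi')$, compatible with associativity. They identify $\Phi(\Ss)$ with the algebra $\Hbun$, and $\Phi(\Cs)$ with $\Vb$.
\end{lemma}

\begin{proof}
For $L\in\Bc_{r+r'}$, let $L'\in\Bc_{r'}$ be the subbundle cut out by the last $r'$ coordinates, and let $L''=L/L'\in\Bc_r$. Extensions of bundles split over each completed local ring. So $L\mapsto(L'',L')$ identifies the quotient of $\Bc_{r+r'}$ by the unipotent radical of $\mathsf P(\A)$ with $\Bc_r\times\Bc_{r'}$.

Let $\deg L$ be the degree of the direct image of $L$ on $X$. By the Riemann--Roch formula, $\langle L'',L'\rangle-(r\deg L'-r'\deg L'')$ depends only on the orbits of $L''$ and $L'$. Also $q^{\deg(h\cdot L)}=|\det h|^{-1}q^{\deg L}$. Hence $\upsilon^{\langle L'',L'\rangle}$ transforms under the Levi subgroup by the square root of the modular character of $\mathsf P$. By Frobenius reciprocity,
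\[
f\otimes f'\longmapsto\big(L\mapsto\upsilon^{\langle L'',L'\rangle}f(L'')\otimes f'(L')\big)
\]
is the required isomorphism. It is associative because the Euler form is bilinear.

Evaluation at $1\in G_r$ identifies $\Phi(\Ss)$ with the finitely supported functions on isomorphism classes of bundles, and $\Phi(\Cs)$ with the cuspidal ones. The sum over $\mathsf P(F)\backslash\GL_{r+r'}(F)$ becomes the sum over subbundles in the Hall product.
\end{proof}

Applying $\Phi$ to Theorem~\ref{thm:eis} gives the following.

\begin{proposition}\label{prop:bun}
$\Hbun$ is the quotient of the tensor algebra $T(\Vb)$ by the exchange relations and the cubic relations.
\end{proposition}

A Hecke operator is a sum over sub-bundles of the same rank, with a $G_r$-invariant kernel on $\Bc_r\times\Bc_r$. It therefore acts on $\Phi(\Pi)$ naturally in $\Pi$. In particular, it preserves $\Vb$.

\subsection{Hecke algebra}

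Write $[\mathcal M]=|\Aut\,\mathcal M|\,1_{\mathcal M}$. By Riedtmann's formula, $\upsilon^{\langle\mathcal M,\mathcal N\rangle}[\mathcal M][\mathcal N]$ is the average of $[\mathcal R_\xi]$ over $\xi\in\Ext^1(\mathcal M,\mathcal N)$, where $\mathcal R_\xi$ is the middle term of $\xi$.

\begin{proposition}\label{prop:tor}
$\Htor$ is presented by the generators $\E_J=[\Sc_J]$ and the arc relations.
\end{proposition}

\begin{proof}
Sheaves with different supports commute, so we may work at one point $p$, with uniformizer $\pi$. Let $I=[a,b[$ and $J=[c,d[$. The group $\Ext^1(\Sc_I,\Sc_J)$ is the cokernel of
\[
\Hom(\Oc(-ap),\Sc_J)\to\Hom(\Oc(-bp),\Sc_J).
\]
Over the residue field it has the basis $\pi^{k_1},\dots,\pi^{k_e}$, in the notation of \eqref{eq:Y}. The classes with lowest term $\pi^{k_j}$ form a proportion $(q_p-1)q_p^{-j}$ of this group, and their middle term is $\Sc_{[a+k_j,d[}\oplus\Sc_{[c,b+k_j[}$. Thus
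\[
\upsilon^{\langle I,J\rangle}[\Sc_I][\Sc_J]=q_p^{-e}[\Sc_I\oplus\Sc_J]+\sum_{j=1}^e(q_p-1)q_p^{-j}\big[\Sc_{[a+k_j,d[}\oplus\Sc_{[c,b+k_j[}\big].
\]
By induction, $\Y_{I,J}$ maps to $[\Sc_I\oplus\Sc_J]$. So the arc relations hold in $\Htor$.

We conclude with the PBW argument of \cite{GP}. Fix a total order on arcs. The arc relation writes $\E_I\E_J$ as a nonzero multiple of $\E_J\E_I$, plus monomials with the same total length and a larger sum of squares of lengths. The denominators of the endpoints do not grow, so this sum takes finitely many values. By descending induction on it, the ordered monomials span the presented algebra.

In $\Htor$, the product $[\Sc_{J_1}]\cdots[\Sc_{J_l}]$ is a nonzero multiple of $[\Sc_{J_1}\oplus\dots\oplus\Sc_{J_l}]$, plus classes of sheaves with smaller endomorphism algebra. By the Krull--Schmidt theorem, the ordered monomials therefore map to a basis.
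\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check \eqref{eq:hecke} in $\Hb$, assuming that all the $n_p$ are finite. Let $\Ec$ be a bundle and $\mathcal T''$ a torsion sheaf. A locally free subsheaf of $\Ec\oplus\mathcal T''$ is the graph of a map $\mathcal N\to\mathcal T''$, with $\mathcal N\subseteq\Ec$. Suppose that $\mathcal T'=\Ec/\mathcal N$ is torsion. The quotient by the graph is the extension given by the connecting map $\Hom(\mathcal N,\mathcal T'')\to\Ext^1(\mathcal T',\mathcal T'')$, and this map is surjective. For $u\in\Htor$ and $f\in\Hbun$ of class $\alpha$, we obtain
\[
(u\cdot f)(\Ec\oplus\mathcal T'')=\sum_{\mathcal N\subseteq\Ec}\upsilon^{\langle\mathcal T'\oplus\mathcal T'',\alpha\rangle+2\langle\alpha,\mathcal T''\rangle}f(\mathcal N)\ \underset{\xi\in\Ext^1(\mathcal T',\mathcal T'')}{\operatorname{average}}\ u(\mathcal R_\xi).
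\]
Take $u=[\Sc_{[a,b[}]$. The subsheaves of $\Sc_{[a,b[}$ are the $\Sc_{[c,b[}$. So the average vanishes unless $\mathcal T'\simeq\Sc_{[a,c[}$ and $\mathcal T''\simeq\Sc_{[c,b[}$ for some $c$, and then it equals $q^{\langle\mathcal T',\mathcal T''\rangle}|\Aut\,\mathcal T'|\,|\Aut\,\mathcal T''|$. Since $1_\Ec\cdot1_{\mathcal T''}=\upsilon^{\langle\Ec,\mathcal T''\rangle}1_{\Ec\oplus\mathcal T''}$, this is \eqref{eq:hecke}.

The terms of \eqref{eq:hecke} are supported on sheaves with different torsion parts, and the left side does not change when the $n_p$ are replaced by multiples. So no new nonzero term appears, and the formula holds, with a finite sum, for infinite $n_p$ as well.

We thus have a homomorphism $\Ab(\Xc)\to\Hb$. By Propositions~\ref{prop:bun} and \ref{prop:tor}, there are homomorphisms from $\Hbun$ and $\Htor$ to $\Ab(\Xc)$. By the Hecke relations, the product map $\Hbun\otimes\Htor\to\Ab(\Xc)$ is surjective. Its composite with $\Ab(\Xc)\to\Hb$ is bijective, because every coherent sheaf is the direct sum of a bundle and a torsion sheaf. So both maps are bijective.
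\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $g\geq1$. A zero of the zeta function gives a wheel of unramified characters. For this wheel, $Q_{(a,a-1)}\times b$ has a spherical vector. By Proposition~\ref{prop:cubic}, there is a cubic relation, supported on bundles pulled back from $X$, that is not in the ideal $\mathbf J\subset T(\Vb)$ of the exchange relations.

It remains to see that this relation does not follow once the torsion generators are added. Any derivation takes place on a finite root stack, so assume that the $n_p$ are finite. By Green's theorem \cite{Gr}, $\Htor$ extended by the Cartan elements is a bialgebra. It acts on $\Vb$, hence on $T(\Vb)$, and the Hecke relations are those of the smash product. The map $T(\Vb)\to\Hbun$ is equivariant by \eqref{eq:hecke}. So its kernel in degree two, and hence $\mathbf J$, is stable. The algebra defined without the cubic relations is therefore $(T(\Vb)/\mathbf J)\otimes\Htor$, in which our cubic relation is nonzero.

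Now let $g=0$ and $\Xc=X_n$. Every bundle is a direct sum of line bundles \cite{GL}, of degrees $y_1\leq\dots\leq y_r$ say. Its characteristic function is a nonzero multiple of $u_{y_1}\cdots u_{y_r}$, since the relevant extension groups vanish. So $\V$ generates $\Hbun$, and Lemma~\ref{lem:kernel} gives $\Vb=\V$. The zeta function has no zeros, so there are no wheels among the characters involved. Proposition~\ref{prop:cubic} finishes the proof.
\end{proof}

\subsection{Spherical Hall algebra}

Let $\Xc=X_n$. The space $\V$ is the part of $\Vb$ on the component $\{|\cdot|^t\}$ of $\Sigma$, with coordinate $x=q^t$. Put $z=x_1/x_2$ and $\kappa(z)=z^{-g}P(z)$. Define an operator $\varpi^0$ on rational sections of $\V^{\otimes2}$, semilinear for the exchange of $x_1$ and $x_2$, as follows. For distinct $y,y'\in[0,1[$,
\begin{equation}\label{eq:varpi}
\begin{gathered}
\varpi^0(u_y\otimes u_y)=\frac{q-z}{1-qz}\,u_y\otimes u_y,\\
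\varpi^0(u_y\otimes u_{y'})=\frac{\upsilon(1-z)\,u_{y'}\otimes u_y+(q-1)z^{\epsilon}\,u_y\otimes u_{y'}}{1-qz},\qquad\varpi=\frac{\kappa(z)}{\kappa(1/z)}\,\varpi^0,
\end{gathered}
\end{equation}
where $\epsilon=1$ if $y<y'$ and $\epsilon=0$ otherwise. By the functional equation $P(z/q)=q^{-g}z^{2g}P(1/z)$, this $\varpi$ is the braiding of \cite[\S\S4.4, 6.3]{SS}. It is shown there that the constant term of the product $\V^{\otimes2}\to\Hbun$ is $1+\varpi$. So $\varpi=-1$ on the kernel of the product, which is $\ker(1+s_1)$. This kernel spans the rational sections over $\C(x_1,x_2)$, and both operators are semilinear. Hence $\varpi=s_1$.

\begin{proof}[Proof of Theorem~\ref{thm:sph}]
The relations of Proposition~\ref{prop:bun} are graded by the components of $\Sigma$. So it suffices to determine the relations in $\V^{\otimes2}$ and $\V^{\otimes3}$.

Put $\rho_{y,y'}=u_{y'}\otimes u_y-\upsilon^{1+\lfloor y'-y\rfloor}u_y\otimes u_{y'}$ for $0<y'-y\leq1$. Formula \eqref{eq:varpi} gives $\varpi^0\rho_{y,y'}=-\rho_{y,y'}$. Over the symmetric Laurent polynomials, $\V^{\otimes2}$ is a direct sum of $\varpi^0$-stable free modules of two kinds:
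\begin{itemize}
\item for $0\leq y<1$, one with basis $u_y\otimes u_y$ and $\rho_{y,y+1}$;
\item for $0\leq y<y'<1$, one with basis $u_y\otimes u_{y'}$, $u_{y'}\otimes u_{y+1}$, $\rho_{y,y'}$ and $\rho_{y',y+1}$.
\end{itemize}
Here stability is meant after passing to rational sections. In each module, the $\rho$'s span a direct summand of half the rank. Since $\varpi^0$ is a semilinear involution, this summand is all of $\ker(1+\varpi^0)$.

The zeros of $P$ have modulus $q^{-1/2}$, so $\kappa(z)$ is coprime to $(1-qz)\kappa(1/z)$. Thus $\phi=-\varpi\phi$ forces $\phi=\kappa(z)\phi_0$ with $\phi_0\in\V^{\otimes2}$, and then $\phi_0=-\varpi^0\phi_0$. The converse is clear. This gives \eqref{eq:sph2}.

Next put $\eta_{ij}=P_{ij}(x_i-qx_j)/P_{ji}$. By \eqref{eq:varpi}, the operator $\varpi_1\circ\eta_{12}$ is regular. Hence so are $\varpi_2\varpi_1\circ\eta_{12}\eta_{13}$ and $\varpi_1\varpi_2\circ\eta_{23}\eta_{13}$. With $D=P_{12}P_{13}(x_1-qx_3)(x_2-qx_3)$, we have
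\[
\frac{(1-f)D}{\eta_{12}\eta_{13}}=\frac{P_{31}-P(x_3/(qx_2))}{x_1-qx_2}\,(x_2-qx_3)P_{21},\qquad\frac{fD}{\eta_{23}\eta_{13}}=q^{-g}(x_3/x_2)^{2g}P_{12}P_{32}.
\]
Both are Laurent polynomials. So the elements \eqref{eq:sph3} lie in $\V^{\otimes3}$, and they are relations by \eqref{eq:C}. They form a module over the symmetric Laurent polynomials.

The wheels $w$ are the points with $x_1=qx_2$ and $P_{31}=0$. There $|x_1/x_3|=q^{1/2}$, so $D$ is a unit. After completing at $w$, we may therefore take for $\phi$ any section at $w$. The other two terms of \eqref{eq:sph3} then belong to other words. By Proposition~\ref{prop:cubic}, the elements \eqref{eq:sph3} generate all cubic relations modulo the quadratic ones.
\end{proof}

\appendix
\section{Some results on Speh representations}\label{app}

We work over a non-archimedean local field. A \emph{standard module} is a product of essentially square-integrable representations with weakly decreasing exponents. It has a unique irreducible quotient, the Langlands quotient. This quotient is the image of the longest normalized operator, and the map onto it is unique up to a scalar.

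For an essentially square-integrable $\delta$, put $\delta_j=\delta|\det|^{-j}$. The \emph{Speh representation} $Q_{[j,j']}$ is the Langlands quotient of $\delta_j\times\delta_{j+1}\times\dots\times\delta_{j'}$. Its range is the real interval spanned by the exponents. We use two known facts.
\begin{enumerate}
\item[(S1)] A product of Speh representations with pairwise nested ranges is irreducible \cite[I.9]{MW1}; see \cite{Ta} for the complete criterion. Its factors can then be permuted, and its Langlands data are the union of those of the factors.
\item[(S2)] The kernel of $\delta_1\times\dots\times\delta_\ell\to Q_{[1,\ell]}$ is the sum of the kernels of the operators that exchange adjacent factors \cite[Theorem~1]{LM}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:speh}]
By (F1), each local component of $a\in\Sigma$ is a product of essentially square-integrable representations with exponent $\re a$. By (S1), each local component of $Q_\Delta$ is thus a product of Speh representations with the same range as $\Delta$.

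(ii) The operator is regular by Lemma~\ref{lem:M}(i). The representation $Q_\Delta\times Q_{\Delta'}$ is irreducible by (S1). The longest normalized operator on $\Pi_{w^+}$ is nonzero, and it factors through our composite by regular operators. So the composite is nonzero, hence surjective.

(i) The kernel of a restricted tensor product of maps is the sum of the subspaces in which one factor lies in its local kernel. So the statement is local. We must extend (S2) from $\delta$ to $\tau=\delta^1\times\dots\times\delta^k$, where the $\delta^i$ have equal exponents. Write $\tau_j=\tau|\det|^{-j}$, and let $Q^i_{[j,j']}$ be the Speh representations of $\delta^i$.

We use induction on $\ell$, the cases $\ell\leq2$ being trivial. For $0\leq h\leq k$, put
\[
A=\tau_1\times\dots\times\tau_{\ell-2},\qquad
B_h=\prod_{i\leq h}Q^i_{[\ell-1,\ell]}\times\prod_{i>h}\delta^i_{\ell-1},\qquad
W_h=\prod_{i\leq h}Q^i_{[1,\ell]}\times\prod_{i>h}Q^i_{[1,\ell-1]}.
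\]
By (S1), $B_h$ and $W_h$ are irreducible. Also $A\times B_h$ is a quotient of a standard module with Langlands quotient $W_h$. The Langlands quotient maps give, for $h\geq1$, a square of surjections that commutes up to a scalar:
\[
\begin{array}{ccc}
A\times B_{h-1}\times\delta^h_\ell&\longrightarrow&A\times B_h\\
\downarrow&&\downarrow\\
W_{h-1}\times\delta^h_\ell&\longrightarrow&W_h
\end{array}
\]
We claim that the kernel of the top row maps onto the kernel of the bottom row.

Write $B_{h-1}=B'\times\delta^h_{\ell-1}$ and $W_{h-1}=W'\times Q^h_{[1,\ell-1]}$. By (S1), $W'\times Q^h_{[1,\ell-2]}$ is the Langlands quotient of $A\times B'$. By uniqueness of the quotient map, the left arrow factors through the surjection $A\times B'\to W'\times Q^h_{[1,\ell-2]}$. The top kernel is $A\times B'\times Z$, where $Z=\ker(\delta^h_{\ell-1}\times\delta^h_\ell\to Q^h_{[\ell-1,\ell]})$. Its image is therefore that of $W'\times Q^h_{[1,\ell-2]}\times Z$. By (S2), this is the bottom kernel, which proves the claim.

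So each square is a pushout. Multiply the $h$-th square on the right by $\delta^{h+1}_\ell\times\dots\times\delta^k_\ell$, and paste the squares for $h=1,\dots,k$. It follows that the kernel of $A\times\tau_{\ell-1}\times\tau_\ell\to W_k$ is the sum of the kernels of the maps to $A\times B_k$ and to $W_0\times\tau_\ell$. The first is $\ker N_{\ell-1}$. The second is $\sum_{j<\ell-1}\ker N_j$ by induction.
\end{proof}

\end{document}
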